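\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\dz}{\partial_z}
\newcommand{\dzb}{\partial_{\bar z}}
\newcommand{\e}{\varepsilon}
\newcommand{\Haus}{\mathcal{H}^1}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\title[Limiting Ginzburg--Landau vorticities]{A short proof of the structure theorem for limiting Ginzburg--Landau vorticities}
\author{Claude}
\date{Autonomous unpublished manuscript}

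\begin{document}

\begin{abstract}
Let $h\in H^1(\Om)$, $\Om\subset\R^2$, have a divergence-free stress-energy tensor, and suppose that $\mu=-\Delta h+h$ is a Radon measure. A theorem of Rodiac states that $\nabla h$ has locally bounded variation, that $\mu$ equals $h\,\Leb^2$ on $\{|\nabla h|=0\}$ and has density $\pm2|\nabla h|$ along curves elsewhere, and that $h$ is constant on each connected component of $\supp\mu$. We give a short, self-contained proof. It rests on one weighted $L^2$ estimate for $(\dz h)^2$, and it uses neither the theory of sets of finite perimeter nor a Morse--Sard theorem. We also obtain that the condition on the tensor alone forces $|\nabla h|\in H^1_{\loc}(\Om)$ and makes the set of critical values of $h$ negligible.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and the main results}

Let $\Om\subset\R^2$ be open and bounded. We consider a real function $h\in H^1(\Om)$ and a signed Radon measure $\mu$ such that, in the sense of distributions in $\Om$,
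\begin{gather}
-\Delta h+h=\mu, \label{eq:london}\\
\dive T_h=0,\qquad T_h:=2\nabla h\otimes\nabla h-(|\nabla h|^2+h^2)I_2. \label{eq:stat}
\end{gather}
The second condition says that $h$ is critical for $\int_\Om(|\nabla h|^2+h^2)$ under inner variations. Two solutions to keep in mind are $h(x,y)=e^{-|x|}$, for which $\mu=2\Haus\res\{x=0\}$, and a constant $h$, for which $\mu=h\,\Leb^2$.

Under \eqref{eq:stat} the functions $h$ and $|\nabla h|$ have continuous representatives (Lemma \ref{lem:boot}), which we always use. We set
\[
Z:=\{|\nabla h|=0\},\qquad \Sigma:=\supp\mu\setminus Z.
\]
Our purpose is to give a simple proof of the main theorem of Rodiac \cite[Theorem 1.1]{Ro19}, which we state in a slightly more precise form.

\begin{theorem}\label{th:main}
Assume that $h\in H^1(\Om)$ and the Radon measure $\mu$ satisfy \eqref{eq:london} and \eqref{eq:stat}. Then $\nabla h\in BV_{\loc}(\Om,\R^2)$. The set $\Sigma$ is a one-dimensional submanifold of class $C^{1,\alpha}$ for all $\alpha<1$, possibly empty or disconnected, and so is locally $\Haus$-rectifiable. Moreover:
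\begin{itemize}
\item[1)] There is a function $\sigma:\Sigma\to\{\pm1\}$, constant on each connected component of $\Sigma$, such that
\begin{equation}\label{eq:dec}
\mu=h\,\mathbf 1_Z\,\Leb^2+2\sigma|\nabla h|\,\Haus\res\Sigma .
\end{equation}
\item[2)] We have $\Leb^1(h(\supp\mu))=0$. In particular, $h$ is constant on each connected component of $\supp\mu$.
\end{itemize}
\end{theorem}

Part of the argument does not use \eqref{eq:london}, and yields the following.

\begin{theorem}\label{th:second}
If $h\in H^1(\Om)$ satisfies \eqref{eq:stat}, then $|\nabla h|\in H^1_{\loc}(\Om)$ and $\Leb^1(h(Z))=0$.
\end{theorem}

\subsection{Motivation: vortices in superconductors}

In the two-dimensional Ginzburg--Landau model with magnetic field, $h$ is the limit of the normalized induced fields of a family of critical points, and $\mu$ is the limiting density of their vortices. Sandier and Serfaty \cite{SS03,SS07} derived \eqref{eq:london}--\eqref{eq:stat} as the equilibrium conditions for such limits when $h\in H^1(\Om)$, and asked for a description of the solutions \cite[Open problem 14]{SS07}. Both terms of \eqref{eq:dec} occur: the first for minimizers \cite[Chapter 7]{SS07}, the second for the solutions built by Aydi \cite{Ay08}.

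\subsection{Earlier work}

Sandier and Serfaty proved that $|\nabla h|$ is continuous. They also showed that $\mu=h\mathbf 1_Z\Leb^2$ if $\mu\in L^p$ for some $p>1$ \cite{SS07}, or if $\nabla h$ is continuous and $|\nabla h|\in BV$ \cite{SS03}. Le \cite{Le09} studied measures carried by a given smooth curve. The problem without magnetic field, in which $(\dz h)^2$ is holomorphic, was treated in \cite{Ro16}. The absolutely continuous part of $\mu$ can also be identified through the fine differentiability of potentials of measures; see Ambrosio, Ponce and Rodiac \cite{APR}.

The only proof of the whole theorem that we know is that of \cite{Ro19}; our references are to its arXiv version. Outside $Z$, it writes $\nabla h=\theta\nabla H$ with $\theta=\pm1$ and decomposes the essential boundary of $\{\theta=1\}$ into Jordan curves by means of \cite{ACMM}. It then sums local $BV$ bounds over a Besicovitch covering, treats $\mu\res Z$ by arguments based on the coarea formula, and appeals to Morse--Sard type theorems for item 2). A second result of \cite{Ro19}, on non-existence in star-shaped domains, is independent of this one and is not discussed here.

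The $BV$ bound is the delicate point. Lemma 3.3 of \cite{Ro19} states that
\[
|\p^2_{ij}h|(B)\le|\mu|(B)+C\|h\|_{L^\infty(B)}|B|
\]
on small balls $B$ centered outside $Z$, with $C$ independent of the ball. In this form the bound needs a correction. Indeed, $h=\cosh x-\cosh y$ is a solution with $\mu=0$, and on balls of center $(t,t)$ and radius at most $t$ it satisfies $\p^2_{xx}h\ge1$, while $h=O(t^2)$ as $t\to0$. We do not rely on this bound or on any other statement of \cite{Ro19}.

\subsection{Method of proof and plan}

Put $v=2\dz h$ and $Q=v^2$. Condition \eqref{eq:stat} gives $|\dzb Q|=|h|\,|Q|^{1/2}$. In Section \ref{sec:reg} we deduce that $|DQ|/|Q|^{1/2}$ is locally square integrable, up to and across $Z$. This is a Caccioppoli inequality of the kind used for quasiregular maps \cite{AIM}, although we have not seen it applied to this problem. The identity $v=(Q/|Q|)\,\bar v$ then expresses $\dz v$ through $2\dz\bar v=\Delta h$. Thus $\nabla h\in BV_{\loc}$ follows from the product rule, before anything is known about the geometry of $\mu$.

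In Section \ref{sec:local} we work outside $Z$. We borrow the factorization $\nabla h=\theta\nabla H$ from \cite{Ro16,Ro19}, and observe that it makes $h$ a function of $H$. The description of $\mu$ then comes down to the fact that a $BV$ function of one variable with values $\pm1$ has finitely many jumps. The resulting normal form $h=c\pm|H|$ is the analogue of \cite[Theorem 1.1]{Ro16}.

Section \ref{sec:sing} deals with $Z$. We compute $\mu\res Z$ with a cut-off, which replaces the level-set argument of \cite[Proposition IV.1]{SS03}. We then show directly that $h(Z)$ is negligible, by adding a standard dyadic selection to the use of Morrey's inequality found in \cite{dP01,Fi08}. For Theorem \ref{th:main}, this last step could instead be deduced from the $BV$ bound and the much more general theorem of Bourgain, Korobkov and Kristensen \cite{BKK}, which we do not need.

\subsection{Notation and standard facts}

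We identify $\R^2$ with $\mathbb C$ and write $\dz=\frac12(\p_1-i\p_2)$ and $\dzb=\frac12(\p_1+i\p_2)$. For a real function $\phi$ we have $|\dz\phi|=|\dzb\phi|=\frac12|\nabla\phi|$. The Lebesgue measure in $\R^k$ is $\Leb^k$, with $|A|=\Leb^2(A)$. The one-dimensional Hausdorff measure is $\Haus$, and $\nu\res A$ is the restriction of a measure $\nu$ to $A$. Radon measures are only required to be locally finite.

We use the Sobolev, Poincar\'e and Morrey inequalities, the chain rule, and the fact that the gradient of a Sobolev function vanishes almost everywhere on each level set; see \cite{EG}. We also use two classical facts \cite[Chapter 4]{AIM}.
\begin{itemize}
\item[(F1)] (Calder\'on--Zygmund) If $F\in L^1_{\loc}$ and $\dzb F\in L^p_{\loc}$ with $1<p<\infty$, then $F\in W^{1,p}_{\loc}$.
\item[(F2)] (Plancherel) If $V\in H^1(\R^2,\mathbb C)$, then $\|\dz V\|_{L^2}=\|\dzb V\|_{L^2}$.
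\end{itemize}

\section{Regularity of the gradient}\label{sec:reg}

From now on $h\in H^1(\Om)$ satisfies \eqref{eq:stat}. We set
\[
v:=\p_1h-i\p_2h,\qquad Q:=v^2,\qquad \rho:=|Q|^{1/2}=|\nabla h|.
\]
Since $Q=(\p_1h)^2-(\p_2h)^2-2i\,\p_1h\,\p_2h$, the two equations in \eqref{eq:stat} are the real and imaginary parts of $\dzb Q=\dz(h^2)$. Hence
\begin{equation}\label{eq:complex}
\dzb Q=hv .
\end{equation}

\subsection{A weighted estimate}

We start with the bootstrap of Sandier and Serfaty \cite[Chapter 13]{SS07}.

\begin{lemma}\label{lem:boot}
We have $Q\in W^{1,p}_{\loc}(\Om,\mathbb C)$ for all $p<\infty$. In particular, $h$ is locally Lipschitz and $\rho\in C^{0,1/4}_{\loc}(\Om)$.
\end{lemma}

\begin{proof}
All spaces in this proof are local. Since $h\in L^6$ and $v\in L^2$, we have $hv\in L^{3/2}$, so $Q\in W^{1,3/2}\subset L^6$ by \eqref{eq:complex} and (F1). Then $v\in L^{12}$ and $hv\in L^4$, so $Q\in W^{1,4}\subset C^{0,1/2}$. Thus $\rho\in C^{0,1/4}$, the function $h$ is locally Lipschitz, and $hv\in L^\infty$. A last application of (F1) gives the result.
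\end{proof}

Let $N:=|\dz Q|+|\dzb Q|$. This bounds the derivative of $Q$ in every unit direction, so $|\nabla|Q||\le N$ almost everywhere. Define
\[
w:=N/\rho\ \text{ in }\Om\setminus Z,\qquad w:=0\ \text{ in }Z.
\]
As $N=0$ almost everywhere in $Z=\{Q=0\}$, we have $N=\rho w$ almost everywhere in $\Om$. The next estimate is the key to the paper.

\begin{proposition}\label{prop:key}
For every nonnegative $\eta\in C^\infty_c(\Om)$,
\begin{equation}\label{eq:key}
\|\eta w\|_{L^2}\le4\|\eta h\|_{L^2}+2\|\rho\nabla\eta\|_{L^2}.
\end{equation}
Consequently $w\in L^2_{\loc}(\Om)$ and $\rho\in H^1_{\loc}(\Om)$.
\end{proposition}

\begin{proof}
For $\e>0$ let $a:=(|Q|+\e)^{-1/2}$. Using $a\rho\le1$, the chain rule and \eqref{eq:complex}, we find
\[
|aQ|\le\rho,\qquad |Q|\,|\nabla a|\le\tfrac12aN,\qquad a|\dzb Q|\le|h|.
\]
The function $V:=\eta aQ$ belongs to $H^1(\R^2,\mathbb C)$. For both $\p=\dz$ and $\p=\dzb$ it satisfies
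\[
|\p V-\eta a\,\p Q|=|\eta Q\,\p a+aQ\,\p\eta|\le E:=\tfrac14\eta aN+\tfrac12\rho|\nabla\eta| .
\]
Write $\|\cdot\|$ for the $L^2$ norm. By (F2),
\[
\|\eta a\,\dz Q\|\le\|\dz V\|+\|E\|=\|\dzb V\|+\|E\|\le\|\eta h\|+2\|E\|.
\]
Adding the inequality $\|\eta a\,\dzb Q\|\le\|\eta h\|$, we obtain
\[
\|\eta aN\|\le2\|\eta h\|+\tfrac12\|\eta aN\|+\|\rho\nabla\eta\|.
\]
The norm $\|\eta aN\|$ is finite, so it can be absorbed on the left. As $\e\downarrow0$, the function $aN$ increases to $w$ almost everywhere, and \eqref{eq:key} follows.

Finally, $1/a\to\rho$ uniformly and $|\nabla(1/a)|\le\frac12aN\le\frac12w$. Hence $\rho\in H^1_{\loc}(\Om)$.
\end{proof}

\subsection{Bounded variation}

\begin{proposition}\label{prop:BV}
If \eqref{eq:london} also holds, then $\nabla h\in BV_{\loc}(\Om,\R^2)$.
\end{proposition}

\begin{proof}
Let $c_\e:=Q/(|Q|+\e)$. Since $Q\bar v=|Q|v$, we have $c_\e\bar v=|c_\e|v\to v$ in $L^1_{\loc}$ as $\e\to0$. By \eqref{eq:london}, the distribution $2\dz\bar v=\Delta h$ is a Radon measure. The product rule (Lemma \ref{lem:product}) therefore gives
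\[
2\dz(c_\e\bar v)=c_\e\,\Delta h+2\bar v\,\dz c_\e .
\]
Here $|c_\e|\le1$ and
\[
|2\bar v\,\dz c_\e|\le2\rho\left(\frac{N}{|Q|+\e}+\frac{|Q|N}{2(|Q|+\e)^2}\right)\le\frac{3\rho^2w}{\rho^2+\e}\le3w .
\]
Letting $\e\to0$, we obtain, for all $\varphi\in C^\infty_c(\Om)$,
\[
|\langle2\dz v,\varphi\rangle|\le\int_\Om|\varphi|\,d|\Delta h|+3\int_\Om|\varphi|\,w .
\]
By Proposition \ref{prop:key}, it follows that $2\dz v=\p^2_{11}h-\p^2_{22}h-2i\,\p^2_{12}h$ is a Radon measure. Since $\p^2_{11}h+\p^2_{22}h$ is one too, so are all the second derivatives of $h$.
\end{proof}

\section{The vorticity near regular points of $h$}\label{sec:local}

\begin{theorem}\label{th:local}
Assume \eqref{eq:london} and \eqref{eq:stat}, and let $z_0\in\Om\setminus Z$. There are an open neighborhood $U\subset\subset\Om\setminus Z$ of $z_0$ and a function $H$, of class $C^{1,\alpha}(U)$ for all $\alpha<1$, with $H(z_0)=0$ and $|\nabla H|=\rho$, such that one of the following holds in $U$:
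\begin{itemize}
\item[i)] $h=h(z_0)\pm H$ and $\mu=0$;
\item[ii)] $h=h(z_0)-\sigma|H|$ and $\mu=2\sigma\rho\,\Haus\res\{H=0\}$, for a constant $\sigma\in\{\pm1\}$.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Step 1: the function $H$.} Take a disc $B\subset\subset\Om$ centered at $z_0$ in which $|Q-Q(z_0)|<\frac12|Q(z_0)|$. Composing $Q$ with a holomorphic branch of the square root, we obtain a continuous function $g$, bounded away from zero, with $g^2=Q$ and $g\in W^{1,p}(B,\mathbb C)$ for all $p<\infty$. The function $\theta:=v/g$ equals $\pm1$ almost everywhere. It belongs to $BV(B)$ by Proposition \ref{prop:BV} and Lemma \ref{lem:product}.

Equation \eqref{eq:complex} reads $2g\,\dzb g=h\theta g$, that is, $2\dzb g=\theta h$. If we write $g=G_1-iG_2$, this means that $\dive G=\theta h$ and $\curl G=0$. Hence $G=\nabla H$, where $H(z_0)=0$ and $H\in W^{2,p}(B)$ for all $p<\infty$. Thus $H\in C^{1,\alpha}(B)$ for all $\alpha<1$, and
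\begin{equation}\label{eq:H}
\nabla h=\theta\,\nabla H,\qquad \Delta H=\theta h,\qquad|\nabla H|=\rho .
\end{equation}

\textbf{Step 2: reduction to one variable.} Choose orthonormal coordinates $(x,y)$ centered at $z_0$ such that $\p_xH(z_0)>0$. The map $\Phi:=(H,y)$ is a $C^1$ diffeomorphism from a neighborhood $U\subset\subset B$ of $z_0$ onto a square $I\times I$, with $I=(-\delta,\delta)$, and its Jacobian is $\p_xH>0$. By \eqref{eq:H}, the locally Lipschitz function $h\circ\Phi^{-1}$ has gradient $(\theta\circ\Phi^{-1},0)$ almost everywhere. So there is a Lipschitz function $f$ on $I$ such that
\[
h=f(H)\ \text{ in }U,\qquad\theta=f'(H)\ \text{ almost everywhere in }U.
\]
Fix $\chi\in C^1_c(I)$ with $\int_I\chi=1$. For every $\psi\in C^1_c(I)$, the change of variables $\Phi$ gives
\[
\left|\int_If'\psi'\right|=\left|\int_U\theta\,\p_x\big(\psi(H)\chi(y)\big)\right|\le\|\psi\|_{L^\infty}\|\chi\|_{L^\infty}|D\theta|(U).
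\]
Hence $f'\in BV(I)$. As $f'$ only takes the values $\pm1$, it is piecewise constant with finitely many jumps. After reducing $\delta$, and $U$ accordingly, we may assume that $f'$ equals a constant $\theta_-$ on $(-\delta,0)$ and a constant $\theta_+$ on $(0,\delta)$.

\textbf{Step 3: computation of $\mu$.} Let $\varphi\in C^\infty_c(U)$. By \eqref{eq:london} and \eqref{eq:H},
\[
\int_U\varphi\,d\mu=\int_U(\nabla h\cdot\nabla\varphi+h\varphi)=\int_U\theta\,\dive(\varphi\nabla H).
\]
The field $\varphi\nabla H$ is continuous, compactly supported and in $W^{1,2}$. The outer normal to $\{\pm H>0\}$ along the $C^1$ curve $\{H=0\}$ is $\mp\nabla H/\rho$. The divergence theorem on these two sets gives
\[
\int_U\varphi\,d\mu=(\theta_--\theta_+)\int_{\{H=0\}}\varphi\,\rho\,d\Haus .
\]
If $\theta_-=\theta_+$, we are in case i). Otherwise ii) holds with $\sigma=\theta_-=-\theta_+$.
\end{proof}

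\begin{corollary}\label{cor:regular}
Assume \eqref{eq:london} and \eqref{eq:stat}. Then $\Sigma$ is a one-dimensional submanifold of class $C^{1,\alpha}$ for all $\alpha<1$, the set $h(\Sigma)$ is at most countable, and
\[
\mu\res(\Om\setminus Z)=2\sigma\rho\,\Haus\res\Sigma
\]
for a locally constant function $\sigma:\Sigma\to\{\pm1\}$.
\end{corollary}

\begin{proof}
At a point of $\Sigma$ only case ii) of Theorem \ref{th:local} is possible. Since $\rho>0$ in $U$, we then have $\Sigma\cap U=\{H=0\}$, which is a regular level set of $H$, and $h$ is constant on it. The number $\sigma$ is the sign of $\mu$ in $U$, so the values given by different neighborhoods agree at common points of $\Sigma$. To conclude, note that countably many such neighborhoods cover $\Sigma$, and that $\mu$ vanishes in $\Om\setminus(Z\cup\Sigma)$.
\end{proof}

\section{The set of singular points of $h$}\label{sec:sing}

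\begin{proposition}\label{prop:Z}
Assume \eqref{eq:london} and \eqref{eq:stat}. Then $D^2h\res Z=0$. In particular, $\mu\res Z=h\mathbf 1_Z\Leb^2$.
\end{proposition}

\begin{proof}
Let $b_\e:=|Q|/(|Q|+\e)$. By Proposition \ref{prop:BV} and Lemma \ref{lem:product},
\[
\p_i(b_\e\,\p_jh)=b_\e\,\p^2_{ij}h+\p_jh\,\p_ib_\e,
\qquad
|\p_jh\,\p_ib_\e|\le\frac{\e\rho^2}{(\rho^2+\e)^2}\,w\le w .
\]
As $\e\to0$, the last term of the identity tends to $0$ in $L^1_{\loc}$ by dominated convergence. Also $0\le b_\e\le1$ and $b_\e\to\mathbf 1_{\Om\setminus Z}$ at every point, while $\nabla h=0$ almost everywhere in $Z$. In the limit we obtain $\p^2_{ij}h=\mathbf 1_{\Om\setminus Z}\,\p^2_{ij}h$. The formula for $\mu\res Z$ follows from \eqref{eq:london}.
\end{proof}

\begin{proposition}\label{prop:sard}
Assume only \eqref{eq:stat}. Then $\Leb^1(h(Z))=0$.
\end{proposition}

\begin{proof}
For a half-open dyadic square $S\subset\subset\Om$, let $\ell(S)$ be its side and $\rho_S$ the mean of $\rho$ on $S$. Set $e(S):=\|\nabla\rho\|_{L^2(S)}$, which is finite by Proposition \ref{prop:key}. Below, $C$ denotes absolute constants. The Sobolev--Poincar\'e inequality gives
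\[
\|\rho-\rho_S\|_{L^4(S)}\le C\ell(S)^{1/2}e(S).
\]
Combining it with H\"older's inequality and with Morrey's inequality, we get
\begin{gather}
\rho_S-\rho_{S'}\le Ce(S)\quad\text{for each of the four children $S'$ of $S$},\label{eq:child}\\
\osc_Sh\le C\ell(S)^{1/2}\|\rho\|_{L^4(S)}\le C\ell(S)\big(\rho_S+e(S)\big).\label{eq:morrey}
\end{gather}
Call $S$ \emph{good} if $\rho_{S'}\le\frac9{10}\rho_S$ for some child $S'$. In that case \eqref{eq:child} gives $\rho_S\le Ce(S)$, and \eqref{eq:morrey} becomes
\begin{equation}\label{eq:good}
\osc_Sh\le C\ell(S)\,e(S).
\end{equation}

Every $z\in Z$ lies in arbitrarily small good squares. Indeed, let $S_k$ be the dyadic square of side $2^{-k}$ that contains $z$. As $\rho(z)=0$, Lemma \ref{lem:boot} gives $\rho_{S_k}=O(2^{-k/4})$. If only finitely many $S_k$ were good, we would have $\rho_{S_{k+1}}>\frac9{10}\rho_{S_k}\ge0$ for all large $k$. Then $\rho_{S_k}\ge c\,(\frac9{10})^k$ for some $c>0$ and all large $k$, which is impossible because $2^{-1/4}<\frac9{10}$.

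Now let $K\subset Z$ be compact, and let $U$ be open with $K\subset U\subset\subset\Om$. The maximal good squares contained in $U$ are pairwise disjoint and cover $K$. Summing \eqref{eq:good} over them and using the Cauchy--Schwarz inequality, we find
\[
\Leb^1(h(K))\le C\sum_S\ell(S)\,e(S)\le C\,|U|^{1/2}\|\nabla\rho\|_{L^2(U)}.
\]
When $U$ decreases to $K$ the right-hand side tends to $0$, because $\nabla\rho=0$ almost everywhere in $\{\rho=0\}$. Since $Z$ is a countable union of compact sets, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:second}]
Theorem \ref{th:second} is contained in Propositions \ref{prop:key} and \ref{prop:sard}.

In Theorem \ref{th:main}, the regularity of $\nabla h$ is Proposition \ref{prop:BV} and that of $\Sigma$ is in Corollary \ref{cor:regular}. The same corollary and Proposition \ref{prop:Z} give item 1), since a locally constant function is constant on connected components. Finally, $h(\supp\mu)\subset h(\Sigma)\cup h(Z)$, where $h(\Sigma)$ is at most countable and $h(Z)$ is negligible. The continuous function $h$ therefore maps each connected subset of $\supp\mu$ onto an interval of measure zero, that is, onto a point. This proves item 2).
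\end{proof}

\section{Conclusion}

The two hypotheses play separate roles. Condition \eqref{eq:stat} alone gives the estimate \eqref{eq:key}, the local representation $h=f(H)$ with $|f'|=1$, and the Sard property. The assumption that $\mu$ is a measure enters the regularity theory once, in Proposition \ref{prop:BV}, and its effect outside $Z$ is to limit $f'$ to finitely many jumps. Like \cite{Ro19}, we have worked with $h\in H^1(\Om)$ throughout. The argument does not address limiting vorticities outside $H^{-1}$, for which \eqref{eq:stat} holds only in the finite-part sense of \cite{SS07}.

\appendix
\section{The product rule}

\begin{lemma}\label{lem:product}
Let $\p$ be one of $\p_1,\p_2,\dz,\dzb$. On an open subset of $\R^2$, let $F\in L^\infty_{\loc}$ be such that $\p F$ is a Radon measure, and let $b\in C^0\cap W^{1,1}_{\loc}$. Both functions may be complex valued. Then $\p(bF)=b\,\p F+F\,\p b$.
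\end{lemma}

\begin{proof}
The formula holds for smooth $b$. The mollifications of $b$ converge to $b$ locally uniformly and in $W^{1,1}_{\loc}$, so each of the three terms passes to the limit in the sense of distributions.
\end{proof}

\end{document}
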